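\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Selection of the 331 state by gauge fluctuations in a double-layer
electron system with total filling factor one-half}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
In a double-layer system with total filling factor $\nu=2/\phi$, the
gauge-mediated attraction between the two Fermi seas is, to leading order,
the same in every angular momentum channel. We determine which paired state
it produces by minimizing the nonlinear zero-temperature Eliashberg energy
over all even-frequency interlayer gap functions, allowing any mixture of
channels. With Landau-damped gauge propagators, all components retained, the
minimizer at $\nu=1/2$ is proved to be unique up to a phase, nodeless, and
in the $p$-wave channel which corresponds to the 331 state. This holds for
every layer spacing $d$ and every interaction strength. The minimizer is also
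$p$-wave at $\nu=1$, but is $s$-wave for $\nu\le1/4$, and for $\nu=1/3$ when
$k_fd\ge3/4$. The same classification is proved at large $d$ with the complete
polarization functions of the modified random-phase approximation.
\end{abstract}
\maketitle

Double-layer electron systems show a fractional quantum Hall effect (FQHE) at
total filling factor $\nu=1/2$ \cite{eisenstein,suen}, which for weak tunneling
is attributed to Halperin's 331 state \cite{halperin}. Bonesteel
\cite{bonesteel} described the same system at large layer spacing $d$ as two
metals of the Halperin-Lee-Read type \cite{hlr}, with four flux quanta bound to
each electron. He found that an out-of-phase diffusive mode produces an
attraction between fermions in opposite layers, and asked whether this
attraction is connected with the 331 state. Bonesteel, McDonald, and Nayak
\cite{bmn} then showed, within Eliashberg theory, that it causes pairing at any
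$d$ (see also Refs.~\cite{sodemann,deng}). However, the singular part of the
attraction does not depend on the pair angular momentum $\ell$, and different
values of $\ell$ give different quantum Hall states \cite{readgreen,kim}.

The closest work on the choice of $\ell$ is that of Isobe and Fu \cite{isobe}
and of Lotri\v{c} and Simon \cite{lotric}. Isobe and Fu found that, for $\phi$
attached flux quanta, the static small-angle interaction splits the channels in
proportion to $\ell^2-4\ell/\phi$. At $\nu=1/2$ this leaves $\ell=0$ and
$\ell=1$ tied. Both groups therefore compared frequency-dependent coupling
constants numerically, the first in the random-phase approximation (RPA) and
the second in a modified RPA which needs no infrared cutoff. They found $\ell=1$
favored at $\nu=1$ and $\nu=1/2$. At $\nu=1/3$ the order of the channels changed
with frequency, so that $\ell=0$ was suggested but not established. Such
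comparisons cover finitely many channels and parameter values, and they do not
address whether nearly degenerate channels mix in the ground state. Here we
identify the global minimum of the nonlinear Eliashberg energy analytically.
Our results are theorems about Eliashberg theory with normal-state gauge
propagators, the framework of Refs.~\cite{bmn,isobe,lotric}, and not about the
microscopic Hamiltonian.

We take two spin-polarized layers without tunneling, each with density $n$ and
filling factor $1/\phi$, where $\phi$ is even, and set $\hbar=1$. Signs will
matter, so we fix the orientation by requiring lowest Landau level wave
functions to be analytic in $x+iy$, apart from their Gaussian factor. If $z_i$
and $w_i$ are the complex coordinates in the two layers, the electron and
pseudo-fermion wave functions are related by
\begin{equation}
\Psi_e=\prod_{i<j}\left(\frac{z_i-z_j}{|z_i-z_j|}\right)^{\phi}
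\left(\frac{w_i-w_j}{|w_i-w_j|}\right)^{\phi}\Psi .\label{attach}
\end{equation}
A pseudo-fermion in layer $j$ then has the Hamiltonian
$(-i\nabla-{\bf a}_j)^2/2m+U_j$, where the Lagrange multiplier $U_j$ enforces
$b_j\equiv\nabla\times{\bf a}_j=-2\pi\phi\,\delta\rho_j$. We write
$k_f=(4\pi n)^{1/2}$, $v_f=k_f/m$, $N_0=m/2\pi$, and $a_0=\varepsilon/me^2$.
Integrating out the fermions in the Coulomb gauge gives the Gaussian action
\begin{equation}
S=\frac12\int\frac{d\Omega\,d^2q}{(2\pi)^3}\Biggl[\sum_j\left(-\Pi_0U_j^2
+\frac{2U_jb_j}{2\pi\phi}+\frac{\Pi_1}{q^2}b_j^2\right)
+\sum_{j,j'}\frac{V_{jj'}b_jb_{j'}}{(2\pi\phi)^2}\Biggr].
\end{equation}
Each product pairs fields at $({\bf q},\Omega)$ and $(-{\bf q},-\Omega)$, where
$\Omega$ is an imaginary frequency. The functions $\Pi_0$ and $\Pi_1$ are the
density and transverse-current polarizations,
$V_{11}=V_{22}=2\pi e^2/\varepsilon q$, and $V_{12}=V_{11}e^{-qd}$.

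It is useful to complete the square by writing
\begin{equation}
U_j=\tilde U_j+\frac{\nu r}{2m}\,b_j,\qquad r(q,\Omega)=\frac{N_0}{\Pi_0}.
\end{equation}
The fields $\tilde U_j$ are independent, with propagator $-1/\Pi_0$, and do not
couple the layers. The in-phase and out-of-phase transverse gauge fields have
propagators
\begin{equation}
D_\pm=\frac{1}{P_\pm+xr},\qquad
P_\pm=\Pi_1+\frac{q^2(V_{11}\pm V_{12})}{(2\pi\phi)^2},\qquad
x=\frac{q^2}{(2\pi\phi)^2N_0}.
\end{equation}
Now let a fermion scatter on the Fermi circle from the angle $-\theta/2$ to the
angle $\theta/2$, and put $s=\sin(\theta/2)$, $c=\cos(\theta/2)$. The momentum
transfer is $2k_fs\,\hat{\bf y}$, so $q=2k_f|s|$ and $a_x=ib/2k_fs$. The part of
the matrix element $U-v_fc\,a_x$ which involves $b$ is therefore
\begin{equation}
-\frac{ib}{2ms}\,\Gamma,\qquad \Gamma=c+i\nu rs .\label{vertex}
\end{equation}
Both members of a Cooper pair turn through the same angle, while the two
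vertices of a self-energy turn through opposite angles. The dimensionless
interlayer pairing kernel (positive for attraction) and self-energy kernel are
thus
\begin{align}
K(\theta,\Omega)&=\tfrac12N_0v_f^2\,(D_--D_+)\,\Gamma^2,\label{K}\\
\lambda(\theta,\Omega)&=\tfrac12N_0v_f^2\,(D_-+D_+)\,|\Gamma|^2
-r(q,\Omega)+r(q,\infty).\label{lambda}
\end{align}
These contain the current-current, density-current, and density-density
interactions. The last term of (\ref{lambda}) is independent of frequency and
drops out of the Eliashberg equations. We write
$\langle\cdots\rangle$ for an angular average,
$\bar\lambda=\langle\lambda\rangle$, and
$K_\ell=\langle Ke^{-i\ell\theta}\rangle$, which is real.

We treat two choices of polarization functions. Substituting
$|s|+i|\Omega|/v_fq=\cosh(\alpha+i\alpha')$ in the free-fermion expressions
\cite{stern,isobe} gives, for $q\le2k_f$,
\begin{equation}
\Pi_0^0=N_0(1-\tanh\alpha),\qquad
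\Pi_1^0=\frac nm\left[1-e^{-2\alpha}+\tfrac23s^2(1-\tanh\alpha)^3\right],
\end{equation}
where $\alpha\ge0$ solves $\sinh^2\alpha-s^2\tanh^2\alpha=(\Omega/v_fq)^2$.
{\it Model A} uses the Landau-damped forms, as in Refs.~\cite{bonesteel,bmn},
\begin{equation}
r=1,\qquad \Pi_1=\chi q^2+\gamma|\Omega|/q .\label{A}
\end{equation}
Here $\chi=1/24\pi m$ and $\gamma=k_f/2\pi$, although the proof holds for any
positive values. {\it Model B} keeps all the momentum and frequency dependence.
It uses the modified RPA polarizations \cite{simon} in the limit of vanishing
band mass, a limit proposed for this problem in Ref.~\cite{lotric}. With $m$ the
effective mass, these are $1/\Pi_0=1/\Pi_0^0-m\Omega^2/nq^2$ and
$1/\Pi_1=1/\Pi_1^0-m/n$, that is,
\begin{equation}
r=r_0+2s^2\tanh^2\alpha,\qquad r_0=\frac{3-e^{-2\alpha}}{2},\qquad
\Pi_1=\frac nm\,\frac{e^{2\alpha}-1+\xi}{1-\xi},\label{B}
\end{equation}
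with $\xi=\frac23s^2(1-\tanh\alpha)^2(1+\tanh\alpha)\le\frac23$. In both models
the vertex is (\ref{vertex}).

Let $\lesssim$ and $\asymp$ denote one-sided and two-sided bounds up to positive
constant factors, in units where $k_f=m=1$. In model B,
$\sinh\alpha\asymp|\Omega|/q$ for $q\le1$, and
$1+\sinh\alpha\asymp1+|\Omega|/q$ for all $q\le2$. Hence
\begin{equation}
1\le r\le\tfrac72,\qquad \Pi_1\asymp q^2+|\Omega|/q+\Omega^2/q^2,\label{Bbound}
\end{equation}
and (\ref{B}) reduces to (\ref{A}) when $|\Omega|\ll q\ll1$.

Three properties are shared by the two models. First, $r$ and $\Pi_1$ are
nondecreasing in $|\Omega|$. Since $x=N_0v_f^2\nu^2s^2$, we have
\begin{equation}
\lambda-r(q,\infty)=\frac12\sum_\pm\left[\frac{N_0v_f^2c^2}{P_\pm+xr}
-\frac{1}{1/r+x/P_\pm}\right],
\end{equation}
so $\lambda$ is nonincreasing in $|\Omega|$ at every angle. Second, at fixed $d$
and $\ell$,
\begin{equation}
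\bar\lambda\lesssim|\Omega|^{-1/3},\qquad
\bar\lambda\simeq K_\ell\simeq C_0|\Omega|^{-1/3}\quad(\Omega\to0),\label{third}
\end{equation}
with a common constant $C_0>0$. This singularity comes from $D_-$ at
$q\sim|\Omega|^{1/3}$, where $\Gamma\to1$, while $D_+$ contributes only a
logarithm. Third, $K$ is integrable in $\theta$ and $\Omega$. For model A this is
the case $\tau=0$ of (\ref{time}) below. For model B it then follows from
(\ref{Bbound}) and $D_--D_+\propto qe^{-qd}D_+D_-$.

A paired state is described by the energy-integrated anomalous propagator
$f(\theta,\omega)$. We allow any complex function which is even in $\omega$ and
satisfies $|f|\le1$ and $\int|\omega|\langle|f|^2\rangle d\omega<\infty$. For
$\omega>0$ the normal propagator is $g=(1-|f|^2)^{1/2}$. In the form used by
Yuzbashyan and Altshuler \cite{yuzbashyan}, the energy per unit area relative to
the normal state is
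\begin{align}
\frac{E[f]}{N_0}={}&2\int_0^\infty\! d\omega\,\omega\langle1-g\rangle
+\frac12\int_0^\infty\!\!\int_0^\infty\! d\omega\,d\omega'\,
\langle\!\langle\Lambda\,(1-gg')\rangle\!\rangle\nonumber\\
&-\frac14\int_{-\infty}^\infty\!\int_{-\infty}^\infty\! d\omega\,d\omega'\,
\langle\!\langle f^*K(\theta-\theta',\omega-\omega')f'\rangle\!\rangle .
\label{E}
\end{align}
Primed functions are evaluated at $(\theta',\omega')$, both angles are averaged,
and
\begin{equation}
\Lambda=\lambda(\theta-\theta',\omega-\omega')
-\lambda(\theta-\theta',\omega+\omega')\ge0 .
\end{equation}
Its angular average obeys $\int_0^\infty\bar\Lambda\,d\omega'=2\Sigma(\omega)$,
where $\Sigma(\omega)=\int_0^\omega\bar\lambda\,d\Omega\lesssim\omega^{2/3}$.
Since $1-gg'\le(1-g)+(1-g')$, every term of (\ref{E}) is finite without a cutoff.
The stationarity conditions are the anisotropic Eliashberg equations. Our result
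is the following.

{\it Let $\ell_*=1$ for $\phi=2,4$ and $\ell_*=0$ for $\phi\ge6$, and let
$k_fa_0>0$ be arbitrary. In model A let $d>0$, with $k_fd\ge3/4$ if $\phi=6$. In
model B let $k_fd$ exceed a constant depending only on $\phi$ and $k_fa_0$. Then
$E$ has a strictly negative minimum. Up to a constant phase the minimizer is
unique, and it has the form $f=e^{i\ell_*\theta}F(\omega)$ with $0<F<1$. The gap
function $\Delta=|\omega|F/(1-F^2)^{1/2}$ is positive and stays bounded away
from zero as $\omega\to0$.}

We begin by reducing this statement to a property of the kernels. Write
$K_*=K_{\ell_*}$. We say that $\ell_*$ is {\it dominant} if $K_*(\Omega)>0$ and,
for each $\ell\ne\ell_*$, one of the following holds:
\begin{itemize}
\item[(a)] $|K_\ell(\Omega)|<K_*(\Omega)$ for all $\Omega\neq0$;
\item[(b)] there is a real even function $M$ with $|M|\le K_*$ such that the
Fourier transform of $M-K_\ell$ is strictly positive.
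\end{itemize}
Assume for the moment that $\ell_*$ is dominant. Expand
$f=\sum_\ell f_\ell(\omega)e^{i\ell\theta}$ and define
$F^2=\langle|f|^2\rangle=\sum_\ell|f_\ell|^2$ and
$G^2=\langle g^2\rangle=1-F^2$, with $F,G\ge0$. Using the notation
$(p,Kp)=\iint p^*(\omega)K(\omega-\omega')p(\omega')$, the last integral in
(\ref{E}) is
\begin{equation}
\sum_\ell(f_\ell,K_\ell f_\ell)\le\sum_\ell(|f_\ell|,K_*|f_\ell|)\le(F,K_*F).
\label{chain}
\end{equation}
In case (b) the first step uses $(f_\ell,K_\ell f_\ell)\le(f_\ell,Mf_\ell)$. That
step is strict unless $f_\ell=0$ for all $\ell\ne\ell_*$ and $f_{\ell_*}$ has a
constant phase. The second step is the Cauchy-Schwarz inequality in $\ell$. The
same inequality in $\theta$, together with $\Lambda\ge0$, gives
$\langle g\rangle\le G$ and
$\langle\!\langle\Lambda gg'\rangle\!\rangle\le\bar\Lambda GG'$. Therefore
\begin{equation}
E[f]\ge E[e^{i\ell_*\theta}F]\equiv{\cal E}[F],
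\end{equation}
with equality only if $f=e^{i\ell_*\theta}F$ up to a constant phase. This
excludes all other channels and all mixtures.

The reduced energy ${\cal E}$ attains its minimum. Indeed,
$2\omega(1-G)\ge\omega F^2$, while for any $R>0$ we have
$(F,K_*F)\le\|K_*\|_1(2R+R^{-1}\int|\omega|F^2)$. A minimizing sequence is thus
bounded in $L^2$ with weight $1+|\omega|$, and has a weakly convergent
subsequence. The first two terms of ${\cal E}$ are convex in $F$ and, by Fatou's
lemma, lower semicontinuous, so they are weakly lower semicontinuous. The third is
weakly continuous, because convolution with an integrable function, multiplied
on both sides by $(1+|\omega|)^{-1/2}$, is a compact operator. Uniqueness follows
from a convexity argument of the kind used for the BCS functional \cite{hainzl}.
Since $(yy')^{1/2}$ is jointly concave, $-GG'$ and $-FF'$ are convex in $F^2$, and
the first term of ${\cal E}$ is strictly convex in $F^2$.

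That the minimum is negative is the instability found in Ref.~\cite{bmn}. To
verify it here, take $F=\eta$ for $|\omega|<\epsilon$ and $F=0$ otherwise. Then
\begin{align}
\frac{\cal E}{N_0}&\le\eta^2\left[\frac{\epsilon^2}{2}
+\int_0^\epsilon\Sigma\,d\omega
-\frac14\int_{-\epsilon}^{\epsilon}\!\int_{-\epsilon}^{\epsilon}
K_*(\omega-\omega')\,d\omega\,d\omega'\right]+O(\eta^4).
\end{align}
By (\ref{third}) the bracket is
$\frac{9}{10}C_0(1-2^{2/3})\epsilon^{5/3}+o(\epsilon^{5/3})$, so ${\cal E}<0$ if
first $\epsilon$ and then $\eta$ is chosen small.

For the minimizer, and $\omega>0$, define
\begin{equation}
\tilde\omega=\omega+\frac12\int_0^\infty\bar\Lambda\,G'\,d\omega',\qquad
\Phi=\frac12\int_{-\infty}^\infty K_*(\omega-\omega')F'\,d\omega' .
\end{equation}
Both are positive, and $\Phi$ is continuous and positive at $\omega=0$ as well.
With $F=\sin\vartheta$, the derivative $\delta{\cal E}/\delta\vartheta$ is
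proportional to $\tilde\omega\sin\vartheta-\Phi\cos\vartheta$. This is negative
at $\vartheta=0$ and positive at $\vartheta=\pi/2$, so $0<F<1$ and
$\Delta=\omega\Phi/\tilde\omega$. From $\tilde\omega\le\omega+\Sigma$ we get
$G\le G_1\equiv\min(1,C\omega^{2/3})$ for some $C$. Extending $G_1$ as an odd
function,
\begin{equation}
\tilde\omega-\omega\le\frac12\int_0^\infty\bar\lambda(\Omega)
\left[G_1(\Omega+\omega)-G_1(\Omega-\omega)\right]d\Omega .
\end{equation}
For small $\omega$ the bracket is $O(\omega^{2/3})$ when $\Omega<2\omega$, is
$O(\omega\Omega^{-1/3})$ when $\Omega>2\omega$, and vanishes beyond a fixed
$\Omega$. Hence $\tilde\omega=O(\omega)$, and $\Delta$ is bounded away from zero.
All that remains is to prove dominance.

In model A the channels are best compared in imaginary time. The propagators are
$D_\pm=(q/\gamma)/(|\Omega|+\omega_\pm)$, where
\begin{equation}
\omega_\pm(q)=\frac{e^2q^2}{\varepsilon\phi^2k_f}\left(1+\kappa q\pm e^{-qd}\right),
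\qquad\kappa=\left(1+\frac{\phi^2}{12}\right)a_0,
\end{equation}
are the relaxation rates of the two diffusive modes of Ref.~\cite{bonesteel}.
Both increase with $q$. Rotating the contour gives
\begin{equation}
\int_{-\infty}^\infty\frac{e^{i\Omega\tau}d\Omega}{(|\Omega|+y)^2}
=\frac2y\,h(y|\tau|),\qquad
h(u)=\int_0^\infty\frac{2t\,e^{-ut}}{(1+t^2)^2}\,dt,
\end{equation}
where $h$ is positive and decreasing. Integrating over $y$ from $\omega_-$ to
$\omega_+$, we obtain
\begin{equation}
\int_{-\infty}^\infty e^{i\Omega\tau}(D_--D_+)\,d\Omega
=\frac{4q}{\gamma}\,{\rm artanh}\!\left(\frac{e^{-qd}}{1+\kappa q}\right)
\int_0^1h\!\left(|\tau|\,\omega_-^{1-t}\omega_+^{t}\right)dt .\label{time}
\end{equation}
Because ${\rm artanh}(y)/y$ increases with $y$, the Fourier transform of $K_\ell$
has the form
\begin{equation}
\hat K_\ell(\tau)=\int_0^\pi W_\tau(\theta)\,R_\ell(\theta)\,s\,d\theta,\qquad
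R_\ell={\rm Re}\left(\Gamma^2e^{-i\ell\theta}\right),
\end{equation}
where {\it $W_\tau$ is $e^{-qd}$ times a positive nonincreasing function of
$\theta$.} This is the only property of $W_\tau$ which we use.

Write $\Gamma=Ae^{i\theta/2}+Be^{-i\theta/2}$, with $A=(1+\nu)/2$ and
$B=(1-\nu)/2$. Then $\hat K_\ell=\int_0^\pi W_\tau s\,d\theta-J_\ell$, where
\begin{equation}
J_\ell=A^2\delta_{\ell-1}+2AB\,\delta_\ell+B^2\delta_{\ell+1},\qquad
\delta_k=\int_0^\pi W_\tau\,(1-\cos k\theta)\,s\,d\theta .
\end{equation}
The higher channels are controlled by the inequality
\begin{equation}
\delta_k\ge\tfrac{9}{14}\,\delta_1\qquad(k\ne0).\label{nine}
\end{equation}
A positive nonincreasing weight is a superposition of step functions. It is
therefore enough to prove (\ref{nine}) for
$\delta_k=\int_0^{t_0}(1-\cos2kt)\sin t\,dt$, where $t=\theta/2$ and
$0<t_0\le\pi/2$. With $c_0=\cos t_0$ and $s_0=\sin t_0$ we have
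$\delta_1=\frac23(1-c_0)^2(2+c_0)$. The ratio $\delta_2/\delta_1$ is the mean of
$4\cos^2t$ with weight $\sin^3t$, so it is smallest at $t_0=\pi/2$, where it
equals $4/5$. For $k\ge3$ let $Q=(4k^2s_0^2+c_0^2)^{1/2}$, so that
$Q\ge(36-35c_0^2)^{1/2}\ge6-5c_0$. Then
\begin{equation}
\int_0^{t_0}\sin t\cos2kt\,dt
=\frac{2ks_0\sin2kt_0+c_0\cos2kt_0-1}{4k^2-1}
\le\frac{Q-1}{4k^2-1}=\frac{s_0^2}{Q+1}\le\frac{1-c_0^2}{7-5c_0}.
\end{equation}
Thus $\delta_k\ge6(1-c_0)^2/(7-5c_0)$ and
$\delta_k/\delta_1\ge9/(14-3c_0-5c_0^2)$, which proves (\ref{nine}).

For $\nu=1$ we have $J_\ell=\delta_{\ell-1}$, which vanishes only at $\ell=1$.
For $\nu\le1/2$,
\begin{equation}
J_0=\tfrac12(1+\nu^2)\delta_1\le\tfrac58\delta_1<\tfrac9{14}\delta_1\le J_\ell
\quad(|\ell|\ge2),\qquad J_{-1}-J_1=\nu\delta_2>0 .
\end{equation}
Only $\ell=0$ and $\ell=1$ are left. They are compared by the identity, valid for
any $r$,
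\begin{equation}
R_1-R_0=2s^2\left[(2\nu r-1)c^2+\nu^2r^2s^2\right].\label{tie}
\end{equation}
At $\nu=1/2$ and $r=1$ the right side is $s^4/2$, and so $J_1<J_0$.

For $\nu\le1/3$ we have instead $J_1-J_0=2\int_0^\pi W_\tau\,p\,d\theta$, where
$p=s^3[(1-2\nu)c^2-\nu^2s^2]$ changes sign once, from positive to negative. If
such a function has a positive integral, it still does after multiplication by a
positive nonincreasing weight, as one sees by comparing the weight with its value
at the sign change. Now
\begin{equation}
\int_0^{\pi/2}p\,dt=\tfrac2{15}\left(1-2\nu-4\nu^2\right),
\end{equation}
which is positive for $\nu\le1/4$. For $\nu=1/3$ we have $9p=s^3(3-4s^2)$. When
$k_fd\ge3/4$ we may extract from $W_\tau$ the factor $e^y$, with
$y=\frac32(\frac{\sqrt3}{2}-s)$, and leave a nonincreasing weight. The difference
$e^y-1-y-y^2/2$ has the sign of $y$, which is also the sign of $p$. The moments
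$\int_0^{\pi/2}9p\,s^kdt$ equal $-2/15$, $-\pi/16$, and $-8/35$ for $k=0,1,2$, so
\begin{equation}
\int_0^{\pi/2}9p\,e^y\,dt\ge\frac{3\pi}{32}\left(1+\frac{3\sqrt3}{4}\right)
-\frac2{15}\left(\frac{59}{32}+\frac{3\sqrt3}{4}\right)-\frac9{35}
>9\times10^{-4}.
\end{equation}
In both cases $J_0<J_1$.

We have shown that $\hat K_*(\tau)>\hat K_\ell(\tau)$ for all $\tau$ and all
$\ell\ne\ell_*$. This is condition (b) with $M=K_*$, provided that
$K_*(\Omega)>0$. For $\nu=1$ and $\nu=1/2$ positivity follows from
$R_1\ge A^2-2AB-B^2>0$. For $\nu\le1/3$, note that at fixed $\Omega$ the
difference $D_--D_+$ is $q^3$ times a positive decreasing function. The function
$s^3R_0=s^3(c^2-\nu^2s^2)$ changes sign once and has the positive integral
$\int_0^{\pi/2}s^3R_0\,dt=\frac2{15}(1-4\nu^2)$, so $K_0>0$. This completes the
proof for model A.

In model B the phase of $\Gamma$ depends on frequency and a different argument is
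needed. We set $k_f=m=1$ and take $d\ge1$. From here on no constant depends on
$d$ or $\Omega$. For $0<\theta<\pi$ write $K=|K|e^{i\beta}$. Equations
(\ref{vertex}), (\ref{B}), and (\ref{Bbound}) give, uniformly in $\Omega$,
\begin{equation}
\beta=\nu r_0\theta+O(\theta^3),\qquad
|K|\asymp\frac{\theta^5e^{-qd}}{S_+S_-},\qquad
S_\pm=q^4+|\Omega|q+\Omega^2+q^3(1\pm e^{-qd}).\label{modulus}
\end{equation}
Let $\mu_k(\Omega)=\pi^{-1}\int_0^\pi|K|\,\theta^kd\theta$. We claim that
\begin{equation}
\mu_{k+2}\lesssim\frac{\mu_k}{d^2}\quad(k=0,2,4),\qquad
\int_0^\pi|K|\sin^2\ell\theta\,d\theta\gtrsim\min(\ell^2,d^2)\,\mu_2,
\label{moments}
\end{equation}
with constants independent of $\ell$. Since $S_\pm$ increase with $q$, it is again
enough to replace $1/S_+S_-$ by a step function ending at some $\theta_0$. Put
$\theta_1=\min(\theta_0,1/d)$. Then $\mu_k\asymp\theta_1^{6+k}$, and the interval
$(0,\theta_1)$ alone contributes $\gtrsim\theta_1^6\min(1,\ell^2\theta_1^2)$ to
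the last integral. This proves (\ref{moments}).

Now $K_\ell=\pi^{-1}\int_0^\pi|K|\cos(\ell\theta-\beta)\,d\theta$. Using
$1-|\cos y|\ge\frac12\sin^2y$ and
$\sin^2(\ell\theta-\beta)\ge\frac12\sin^2\ell\theta-\beta^2$, we find
\begin{equation}
K_*-|K_\ell|\ge\frac1{4\pi}\int_0^\pi|K|\sin^2\ell\theta\,d\theta-C\mu_2,
\end{equation}
with $C$ independent of $\ell$. By (\ref{moments}) there is a fixed $L\ge2$ such
that (a) holds whenever $|\ell|>L$ and $d>L$. For the finitely many remaining
channels we expand the cosine. At large $d$ this gives $K_\ell\ge\mu_0/2>0$ and
\begin{equation}
K_*-K_\ell=\frac1{2\pi}\int_0^\pi|K|\,\theta^2\,
(\ell-\ell_*)(\ell+\ell_*-2\nu r_0)\,d\theta+O(\mu_4).\label{expand}
\end{equation}
Since $1\le r_0<3/2$, for $\ell\neq\ell_*$ the factor
$(\ell-\ell_*)(\ell+\ell_*-2\nu r_0)$ is at least $1/4$, so that (a) holds at
large $d$, with three exceptions: $(\phi,\ell)=(4,0)$, $(2,2)$, and $(6,1)$. The
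first is settled exactly by (\ref{tie}), which for $\nu=1/2$ and $r\ge1$ gives
$K_1>K_0$ at every frequency.

In the other two cases the factor is $\nu e^{-2\alpha}$. This vanishes at high
frequency, where the order of the channels can reverse. A reversal of this kind
is what left $\nu=1/3$ undecided in Ref.~\cite{lotric}, and condition (b) shows
that it is harmless. Let $Y=K_*-K_\ell$. We have
$e^{-2\alpha}\gtrsim\theta^2/(\theta^2+\Omega^2)$. Applying Jensen's inequality
to (\ref{expand}) with the weight $|K|\theta^4$, and using
$\mu_6\lesssim\mu_4/d^2$, gives
\begin{equation}
Y\ge\mu_4\left[\frac{C_1}{d^{-2}+\Omega^2}-C_2\right].
\end{equation}
Thus, at large $d$, $Y>0$ up to a fixed frequency $\Omega_0$. For
$|\Omega|\le d^{-2}$ we have $S_\pm\lesssim d^{-3}$ on $\theta\le1/d$, so
$\mu_4\gtrsim d^{-4}$ and $Y\gtrsim d^{-2}$. For $|\Omega|\ge\Omega_0$,
(\ref{modulus}) gives $\mu_4\lesssim d^{-10}\Omega^{-4}$. There are therefore
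positive constants $C_3$ and $C_4$ such that, at all frequencies,
\begin{equation}
Y\ge X\equiv\frac{C_3}{d^2}\left[\max(0,1-d^2|\Omega|)\right]^2
-\frac{C_4}{d^{10}(1+\Omega^2)^2}.
\end{equation}
Take $M=K_\ell+X$, so that $M\le K_*$. Also $M>0$ at large $d$, because
$K_\ell\ge\mu_0/2\gtrsim d^{-6}(1+\Omega^2)^{-2}$. Finally, with $y=\tau/d^2$,
\begin{equation}
\hat X(\tau)=\frac{4C_3}{d^4}\,\frac{y-\sin y}{y^3}
-\frac{\pi C_4}{2d^{10}}\,(1+|\tau|)e^{-|\tau|}.
\end{equation}
The first term is $\gtrsim d^{-4}/(1+\tau^2)$, so $\hat X>0$ for all $\tau$ once
$d$ is large. Condition (b) holds, and the proof for model B is complete.

To see which quantum Hall state has been selected, we use the standard
correspondence between weakly paired states and wave functions \cite{readgreen}.
A gap proportional to $e^{i\theta}$ gives a pair wave function which behaves as
$1/(\bar z-\bar w)$ at long distances. Inserting
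$\Psi=\det[1/(\bar z_i-\bar w_j)]$ in (\ref{attach}) and using the Cauchy
determinant, one finds, up to a constant and a positive function,
\begin{equation}
\Psi_e\propto\prod_{i<j}(z_i-z_j)^{\phi-1}(w_i-w_j)^{\phi-1}\prod_{i,j}(z_i-w_j).
\end{equation}
{\it At $\nu=1/2$ the paired state produced by the gauge fluctuations is thus in
the 331 phase.} The sign of $\ell$ is essential here. Reference~\cite{isobe}
associated its favored channel with the pair function $1/(z-w)$, which would give
the $(5,5,-1)$ state instead. The sign in (\ref{vertex}) was followed directly from
(\ref{attach}). As a check, at $\nu=1$ it gives the 111 state, in agreement with
Refs.~\cite{moller,sodemann}. For $\ell=0$ there is no interlayer winding, and
the Hall drag vanishes \cite{kim,lotric}. Table~\ref{table} collects the results.

The selection rule has a simple interpretation. A density fluctuation carries a
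scalar potential as well as a magnetic field, and as a result a pair which turns
through a small angle $\theta$ at low frequency acquires the phase $\nu\theta$.
For a single half-filled layer this interference underlies the side jump of
Ref.~\cite{wchs}. The phase per fermion around the whole Fermi circle,
$2\pi/\phi$, has the magnitude of the Berry phase proposed in
Ref.~\cite{wangsenthil}. The Fermi circle then acts as a superconducting ring
threaded by $\nu$ flux quanta, and prefers the winding number nearest to $\nu$.
This is the content of the splitting found in Ref.~\cite{isobe}, and a
Little-Parks analogy has also been drawn for bands with Berry curvature
\cite{karuzin}. The $\nu=1/2$ system lies exactly halfway between two integers,
and (\ref{tie}) shows that large-angle scattering and retardation ($r>1$) both
move it toward $\ell=1$.

Within model A there is consequently no change of pairing symmetry between the
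samples of Ref.~\cite{eisenstein} which show the FQHE and the more widely spaced
one which does not. Nor does $\Delta(\omega)$ change sign, as it does when the
in-phase and out-of-phase couplings are each replaced by their leading
singularity \cite{deng}, because with the full Coulomb form factor $D_->D_+$ at
every $q$. These conclusions have limits. We have omitted disorder, orders other
than interlayer pairing, the feedback of the gap on the gauge propagators, and
vertex corrections, including those due to the Landau interaction. Two separate
metals are also a poor starting point at small $d$. Since the margin between
$\ell=1$ and $\ell=0$ at $\nu=1/2$ is of subleading order, corrections which make
the effective value of $r$ smaller than one could reverse it.

In summary, we have identified the global minimum of the zero-temperature
Eliashberg energy for interlayer pairing of two Chern-Simons Fermi liquids. It is
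a single nodeless channel, with $\ell=1$ for $\nu=1$ and $1/2$, and $\ell=0$ for
$\nu\le1/3$. For Landau-damped propagators this holds at every layer spacing,
apart from the range $k_fd<3/4$ at $\nu=1/3$, which we leave open. With the
complete modified RPA polarization functions it holds at all sufficiently large
spacings. Within this theory the interlayer attraction of Ref.~\cite{bonesteel}
does lead to the 331 state, and $\nu=1/2$ is the lowest filling of the sequence
$2/\phi$ at which widely separated layers form a state of the type
$(\phi-1,\phi-1,1)$.

\begin{table}[h]
\caption{Channel $\ell_*$ of the minimizer of (\ref{E}), the layer spacings
covered in model A, and the corresponding state. In model B the same channels are
obtained at sufficiently large $d$.}
\label{table}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$\nu$ & $\phi$ & $\ell_*$ & Spacing & State & Hall drag\\ \hline
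$1$ & $2$ & $1$ & all $d$ & 111 & $h/e^2$\\
$1/2$ & $4$ & $1$ & all $d$ & 331 & $h/e^2$\\
$1/3$ & $6$ & $0$ & $k_fd\ge3/4$ & $s$-wave paired & $0$\\
$\le1/4$ & $\ge8$ & $0$ & all $d$ & $s$-wave paired & $0$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\end{document}
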